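\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\HH}{\mathbf H}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\hG}{\widehat G}
\newcommand{\hGa}{\widehat\Gamma}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Isom}{\operatorname{Isom}}

\begin{document}

\title{Fake quadrics as double covers of the standard four-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szab\'o found a fake quadric with an antiholomorphic involution whose quotient is homeomorphic to $S^4$ and whose branch locus is a knotted torus. We give a fake quadric with these properties for which the quotient is diffeomorphic to $S^4$. We then treat all fake quadrics that are covered by a product of curves, with all their real structures. If the real quotient has trivial first homology, it is the standard four-sphere. Up to equivariant diffeomorphism this happens in exactly three cases, and the branch loci consist of one, five and five tori.
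\end{abstract}

\maketitle

\section{Introduction}

A minimal complex surface $X$ of general type is called a fake quadric if $p_g=q=0$ and $K^2=8$. If $\tau$ is an antiholomorphic involution of $X$, then $Y=X/\tau$ is a smooth four-manifold, and $X$ is its double cover branched along the image $\Sigma$ of $\Fix(\tau)$. For the quadric $\CP^1\times\CP^1$ with its usual conjugation, the same construction gives the unknotted torus in $S^4$.

Szab\'o \cite[Theorem~1.6]{Sz1} found a fake quadric for which $Y$ is simply connected and $\Sigma$ is a knotted torus. Freedman's theorem shows that this $Y$ is homeomorphic to $S^4$, but says nothing about its smooth structure. The goal of this paper is to obtain such a torus in the standard sphere, and to find all examples among the \emph{reducible} fake quadrics, those with a finite unramified cover that is a product of two curves.

Our main example uses the group $\hG=A_5\times\{\pm1\}$. We write $-g$ for $(g,-1)$. Let $P_1$ be the hyperbolic triangle with angles $\pi/2,\pi/5,\pi/5$. Label its legs by $a,b$ and its hypotenuse by $c$, where
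\begin{equation}\label{eq:abc}
a=-(12)(34),\qquad b=-(13)(24),\qquad c=-(15)(23).
\end{equation}
Let $P_2$ be a hyperbolic quadrilateral with all angles $\pi/3$. Label its sides cyclically by $r,p,r,p'$, where
\begin{equation}\label{eq:rpp}
r=-(14)(35),\qquad p=-(12)(35),\qquad p'=-(14)(23).
\end{equation}
Take a copy $gP_i$ of $P_i$ for each $g\in\hG$, and glue $gP_i$ to $gsP_i$ along each side labelled $s$. This gives Riemann surfaces $C_1$ and $C_2$ of genus $4$ and $21$. The surface $X=(C_1\times C_2)/A_5$ is one of the fake quadrics listed in \cite{BCG}, and $-1\in\hG$ induces an antiholomorphic involution $\tau$ on it.

\begin{theorem}\label{thm1}
The quotient $X/\tau$ is diffeomorphic to $S^4$, and the branch locus is a knotted torus.
\end{theorem}

So the standard four-sphere carries an orbifold structure modelled on $\HH\times\HH$, where $\HH$ is the hyperbolic plane, whose singular set is a single torus with cone angle $\pi$.

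Besides \cite{Sz1}, two earlier results are close to this. Martelli \cite{Martelli} showed that the double cover of the standard $S^4$ branched along Ivan\v si\'c's link \cite{Ivansic} has the geometry of $\HH\times\HH$. That link consists of five tori. The recent paper \cite{Asph} constructs knotted tori in $S^4$ whose double branched covers have the homology of $S^2\times S^2$; those covers are built by torus surgery. In Theorem~\ref{thm1} the sphere is standard, the branch locus is connected, and the cover is a complex surface.

Reducible fake quadrics fall into many families, and a family can have several real structures. The next theorem covers all of them.

\begin{theorem}\label{thm2}
Let $X$ be a reducible fake quadric and let $\tau$ be any antiholomorphic involution of $X$. The following are equivalent.
\begin{enumerate}
\item $H_1(X/\tau;\ZZ)=0$.
\item $X/\tau$ is diffeomorphic to $S^4$.
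\item $(X,\tau)$ is equivariantly diffeomorphic to one of Examples I, II, III of Section~\ref{sec:examples}.
\end{enumerate}
In these examples $X=(C_1\times C_2)/G$ with $G=A_5$, $(\ZZ/2)^2\rtimes\ZZ/4$ and $(\ZZ/2)^4$ respectively. The branch loci consist of one, five and five tori, and the three groups $\pi_1(X)$ are pairwise non-isomorphic.
\end{theorem}

In particular no reducible fake quadric has an exotic sphere as its real quotient, and the torus of Theorem~\ref{thm1}, which is Example I, is the only connected branch locus in $S^4$ that they produce. Example III corresponds to the link studied by Martelli, and we claim no novelty for it.

\begin{remark}
Theorem~\ref{thm2} also lists all homology spheres among the real quotients of surfaces that have a finite unramified cover by a product of two curves of genus at least two. Indeed $\tau^*$ interchanges $H^{k,0}$ and $H^{0,k}$, so such a quotient forces $p_g=q=0$, and then $K^2=8\chi(\mathcal O_X)=8$.

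The theorem does not cover irreducible lattices. The lattice of \cite{Sz1} is irreducible, and we do not decide whether that particular homotopy sphere is standard. Nor do we address the holomorphic quotients of \cite{Sz1}; for later results in that direction see \cite{Sz2}.
\end{remark}

Section~\ref{sec:polygons} describes real structures by pairs of labelled polygons, and Section~\ref{sec:examples} gives the three examples. Section~\ref{sec:pi1} computes $\pi_1(Y)$ from the labels. In Section~\ref{sec:sphere} we show that in Examples I and II the manifold $Y$ is the double of a contractible $2$-handlebody. One closed geodesic on $C_1$ trivializes the associated presentation, so the argument of Andrews and Curtis \cite{AC} applies. Section~\ref{sec:class} finishes the classification, using the list of Bauer, Catanese and Grunewald \cite{BCG}. All calculations in this paper can be checked by hand.

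\section{Reducible lattices and polygons}\label{sec:polygons}

For real structures on quotients of products of curves in general, see \cite{Catanese}. We need the following special kind.

Let $\hG$ be a finite group with a subgroup $G$ of index two. Let $P_1,P_2\subset\HH$ be compact polygons whose sides are labelled by involutions in $\hG\setminus G$. If sides labelled $s$ and $t$ meet, we call $st$ a \emph{corner product}, and we call its order the order of the corner. These data form a \emph{polygon pair} if the following hold.
\begin{itemize}
\item[(P1)] The labels of each polygon generate $\hG$. Each corner has some order $m\ge2$, and its angle is $\pi/m$.
\item[(P2)] No element other than $1$ is conjugate both to a power of a corner product of $P_1$ and to a power of a corner product of $P_2$.
\end{itemize}
By (P1), the corner products of each polygon generate $G$.

Let $\Delta_i$ be the Coxeter group generated by the reflections in the sides of $P_i$. The labels define a surjection $\rho_i\colon\Delta_i\to\hG$ whose kernel $K_i$ is torsion-free and preserves orientation. The group $\hG$ acts on $C_i=K_i\backslash\HH$ with fundamental domain $P_i$. The stabilizer $\hG_z$ of $z\in P_i$ is generated by the labels of the sides through $z$. Elements of $G$ act holomorphically and the others antiholomorphically.

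Condition (P2) says that $G$ acts freely on $C_1\times C_2$. So $X=(C_1\times C_2)/G$ is a minimal surface of general type with an antiholomorphic involution $\tau$, and
\[
Y=(C_1\times C_2)/\hG=\hGa\backslash(\HH\times\HH),\qquad
\hGa=\{(\alpha,\beta):\rho_1(\alpha)=\rho_2(\beta)\}.
\]
Moving the second coordinate into $P_2$ gives
\begin{equation}\label{eq:model}
Y=(C_1\times P_2)/\!\sim,\qquad (z,w)\sim(gz,w)\quad\text{for }g\in\hG_w.
\end{equation}

The curve $C_i/G$ is the double of $P_i$, a sphere, so $q(X)=0$. Put $\theta_i=-2+\sum(1-1/m)$, where the sum is over the corners of $P_i$. Then $e(C_i)=-|G|\theta_i$ and $e(X)=|G|\theta_1\theta_2$. Since $K^2=2e$, the surface $X$ is a fake quadric exactly when $|G|\theta_1\theta_2=4$.

Polygons with the same sequence of angles are diffeomorphic as orbifolds. Hence the equivariant diffeomorphism type of $(X,\tau)$ depends only on the two cyclic sequences of labels, each taken up to reversal. It does not change if we apply an automorphism of $(\hG,G)$ to all labels, conjugate the labels of one polygon, or interchange the polygons.

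\begin{proposition}\label{prop:polygons}
Let $X$ be a reducible fake quadric with an antiholomorphic involution $\tau$ such that $H_1(Y;\ZZ)=0$. Then $(X,\tau)$ comes from a polygon pair.
\end{proposition}

\begin{proof}
Write $X=\Gamma\backslash(\HH\times\HH)$, and let $\hGa$ be the group of all lifts of $1$ and $\tau$. By Armstrong's theorem \cite{Armstrong}, $\pi_1(Y)=\hGa/N$, where $N$ is generated by the elements with a fixed point. Since $\hGa/\Gamma=\ZZ/2$, the group $N$ is nontrivial.

A nontrivial element with a fixed point is an antiholomorphic involution. If it preserves the factors, it is a pair of reflections and fixes a flat plane. If it interchanges the factors, it fixes the graph of an isometry, which has negative curvature. The corresponding components of $\Fix(\tau)$ have zero and negative Euler characteristic respectively. As $b_1(X)=0$ and $b_2(X)=2$, the Lefschetz formula gives
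\[
e(\Fix(\tau))=2+\operatorname{tr}\bigl(\tau^*|H^2(X;\RR)\bigr)\ge0 .
\]
So the second case does not occur, and $N$ is generated by pairs of reflections. Since $\pi_1(Y)$ has no quotient of order two, all of $\hGa$ preserves the factors.

Let $\Delta_1,\Delta_2\subset\Isom(\HH)$ be the projections of $\hGa$. They are discrete and cocompact because $X$ is reducible, and they contain reflections. Divide $\Delta_i$ by the subgroup generated by its reflections. The result is the fundamental group of the orbifold obtained from $\Delta_i\backslash\HH$ by treating the mirrors as an ordinary boundary. This boundary is nonempty, so the group is a free product of cyclic groups. It is also a quotient of the perfect group $\pi_1(Y)$, so it is trivial. Thus $\Delta_i\backslash\HH$ is a disk without interior cone points, that is, a polygon $P_i$.

Let $K_i$ be the subgroup of $\hGa$ that acts only on the $i$-th factor. It lies in $\Gamma$, so it is torsion-free, and it has finite index in $\Delta_i$. By Goursat's lemma $\hGa$ is the fibre product of $\Delta_1$ and $\Delta_2$ over
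\[
\hG=\hGa/(K_1\times K_2)\cong\Delta_1/K_1\cong\Delta_2/K_2 .
\]
Let $G$ be the image of $\Gamma$, and label each side by the image of its reflection. Then (P1) holds because $K_i$ is torsion-free, and (P2) holds because $\Gamma$ acts freely.
\end{proof}

\section{The examples and their branch loci}\label{sec:examples}

\emph{Example I.} Here $\hG=A_5\times\{\pm1\}$ and $G=A_5$, with the labels \eqref{eq:abc} and \eqref{eq:rpp}. The corners have orders $(2,5,5)$ and $(3,3,3,3)$, which gives (P2). Modulo $\pm1$, the labels of $P_1$ generate a group of order divisible by $20$, and those of $P_2$ generate a group containing two different copies of $S_3$. Both groups are $A_5$, and (P1) follows.

\emph{Example II.} Let $\hG=(\ZZ/2)^4\rtimes\langle t\rangle$. Here $x,x',y,y'$ is a basis of $(\ZZ/2)^4$, and $t$ is an involution with $txt=x'$ and $tyt=y'$. Let $G$ consist of the words of even length in $x,y,t$. Then $G=\langle xy,x'y'\rangle\rtimes\langle xt\rangle\cong(\ZZ/2)^2\rtimes\ZZ/4$. The labels are
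\[
P_1:\ (x,t,x,y),\qquad P_2:\ (y',t,y',x).
\]
Both polygons have corners of orders $(4,4,2,2)$. The involutions conjugate to powers of corner products are $xx',xy,x'y'$ for $P_1$, and $yy',xy',x'y$ for $P_2$. So (P2) holds.

\emph{Example III.} Let $\hG=(\ZZ/2)^5$ with basis $e_i$, $i\in\ZZ/5$, and let $G$ be the even subgroup. Both polygons are right-angled pentagons, with labels
\[
P_1:\ (e_0,e_1,e_2,e_3,e_4),\qquad P_2:\ (e_0,e_2,e_4,e_1,e_3).
\]

The products $|G|\theta_1\theta_2$ are $60\cdot\frac1{10}\cdot\frac23$ in Example I and $16\cdot\frac12\cdot\frac12$ in the other two. So all three surfaces are fake quadrics.

The group $\pi_1(X)$ determines $G$. Indeed, an element with two nontrivial components has abelian centralizer. So $K_1\times K_2$ is the subgroup generated by the elements with nonabelian centralizer, and $G$ is the quotient. Hence the three fundamental groups are distinct.

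In Examples I and II the labels of $P_2$ have the form $(r,p,r,p')$. Identify $P_2$ combinatorially with $[-1,1]^2$, with the horizontal sides labelled $r$, the left side $p$ and the right side $p'$. Let $W$ be the part of \eqref{eq:model} over the upper half of the square. The labels are symmetric about the horizontal axis, so $(Y,\Sigma)$ is the double of $(W,\Sigma\cap W)$.

For any polygon pair, the preimage of $\Sigma$ in $C_1\times C_2$ is the disjoint union of the sets $\Fix_{C_1}(s)\times\Fix_{C_2}(s)$, $s\in\hG\setminus G$. Each $\Fix_{C_i}(s)$ is a disjoint union of circles made of edges of the tiling.

\begin{lemma}\label{lem:torus}
In Example I the surface $\Sigma$ is a torus.
\end{lemma}

\begin{proof}
All labels are conjugate to $a$. We first show that $\Fix_{C_1}(a)$ is connected. The elements $a$ and $b$ have the same centralizer $V$ in $A_5$, a Klein four-group. It contains the half-turn $d=ab$ about the right-angled vertex $v$ of $P_1$. Say that an edge has type $a$, $b$ or $c$ if it is a translate of that side of $P_1$. The edges of a given type that are fixed by $a$ form one $V$-orbit.

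Let $O$ be the circle of $\Fix_{C_1}(a)$ through the side labelled $a$, and follow it from $v$. It changes type at each vertex of order five, so its first three edges have types $a,c,b$. The third edge is the translate of the side labelled $b$ by some $g\in A_5$, and it ends at $gv$. Since $gbg^{-1}=a$, the element $g$ lies in the normalizer $A_4$ of $V$ but not in $V$. Hence $gdg^{-1}\ne d$. The half-turns $d$ and $gdg^{-1}$ preserve $O$ and generate $V$. So $O=\Fix_{C_1}(a)$.

Now use \eqref{eq:model}. Over the interior of a side of $P_2$, the surface $\Sigma$ is the product of that interval with a circle. At a corner $w$ the group $\hG_w$ is dihedral of order six. Its three reflections are conjugate and have disjoint fixed circles in $C_1$, so these circles map homeomorphically onto one circle in $C_1/\hG_w$. Thus $\Sigma$ is a circle bundle over $\partial P_2$. It follows that $\Sigma\cap W$ is an annulus, and its double is a torus.
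\end{proof}

\begin{lemma}\label{lem:five}
In Examples II and III the surface $\Sigma$ consists of five tori.
\end{lemma}

\begin{proof}
All corners have even order. So the fixed circle through a side consists of translates of that side. Its stabilizer is generated by the label and the half-turns at the two ends of the side. Every fixed circle is a translate of exactly one of these.

Take one side of each polygon, with conjugate labels. Translate their circles so that both are fixed by the same element $s$, and let $T_1,T_2$ be their stabilizers. The components of $\Sigma$ that come from this pair of sides correspond to the double cosets $T_1\backslash Z(s)/T_2$, where $Z(s)$ is the centralizer. The trivial double coset gives the product of the two circles divided by $T_1\cap T_2$. The groups are as follows.
\[
\begin{array}{c|c|c|c|c}
\text{Example}&s&T_1&T_2&\text{pairs of sides}\\ \hline
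\text{II}&x&\langle x,x',y\rangle&\langle x,y'\rangle&2\\
\text{II}&t&\langle t,xx'\rangle&\langle t,yy'\rangle&1\\
\text{II}&y'&\langle x',y'\rangle&\langle x,y,y'\rangle&2\\
\text{III}&e_i&\langle e_{i-1},e_i,e_{i+1}\rangle&\langle e_{i-2},e_i,e_{i+2}\rangle&1\text{ for each }i
\end{array}
\]
In each row $T_1T_2=Z(s)$ and $T_1\cap T_2=\langle s\rangle$. So each pair of sides contributes one torus.
\end{proof}

\section{Fundamental group calculations}\label{sec:pi1}

Fix a polygon pair. Let $R_i\subset\hG$ be the set of all conjugates of the labels of $P_i$. It is the image under $\rho_i$ of the set of reflections in $\Delta_i$. When $R_1=R_2=R$, put
\[
U=\bigl\langle\, [s],\ s\in R\ \bigm|\ [s]^2=1,\ \ [s][t][s]=[sts]\,\bigr\rangle .
\]
There is a surjection $U\to\hG$, $u\mapsto\bar u$, that takes $[s]$ to $s$. Groups of this kind appear in the Conway--Parker theory of Hurwitz spaces, see the appendix of \cite{FV}. As in \cite{BCGP} and \cite{Sz1}, the calculation below starts from Armstrong's theorem.

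\begin{proposition}\label{prop:pi1}
If $R_1\ne R_2$, then $\pi_1(Y)$ maps onto $\ZZ/2$. If $R_1=R_2$, then $\pi_1(Y)$ is isomorphic to the kernel of $U\to\hG$, and this kernel is abelian.
\end{proposition}

\begin{proof}
We have $\pi_1(Y)=\hGa/N$, where $N$ is generated by the pairs of reflections $(\alpha,\beta)$ with $\rho_1(\alpha)=\rho_2(\beta)$.

Suppose that $R_1\not\subset R_2$. Send a generator of $\Delta_1$ to $0\in\ZZ/2$ if its label is in $R_2$, and to $1$ otherwise. This defines a homomorphism, because the labels at a corner of odd order are conjugate. The composite $\hGa\to\Delta_1\to\ZZ/2$ is onto and kills $N$. The case $R_2\not\subset R_1$ is symmetric.

Now suppose that $R_1=R_2=R$, and let $A$ be the kernel of $U\to\hG$. For $u\in U$ we have $u[s]u^{-1}=[\bar us\bar u^{-1}]$, so $A$ is central. The palindrome $([s][t])^m[s]$ is a conjugate of a generator, so it equals $[(st)^ms]$. Hence $(st)^m=1$ implies $([s][t])^m=1$. Therefore $\rho_i$ lifts to $\tilde\rho_i\colon\Delta_i\to U$, taking each reflection $\alpha$ to $[\rho_i(\alpha)]$. Both lifts are onto. Since $A$ is central,
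\[
\chi(\alpha,\beta)=\tilde\rho_1(\alpha)\tilde\rho_2(\beta)^{-1}
\]
is a homomorphism $\hGa\to A$. It maps $K_1$ onto $A$, and it kills $N$.

It remains to show that $\ker\chi\subset N$. Since $R_1=R_2$, the group $N$ projects onto both $\Delta_i$. By Goursat's lemma there are surjections $\eta_i\colon\Delta_i\to E$ to one group $E$ such that
\[
N=\{(\alpha,\beta):\eta_1(\alpha)=\eta_2(\beta)\}.
\]
All reflections of $\Delta_1$ and $\Delta_2$ over a given $s\in R$ have the same image in $E$. These images satisfy the relations of $U$. We obtain $\eta\colon U\to E$ with $\eta_i=\eta\tilde\rho_i$, and the inclusion follows.
\end{proof}

In all three examples $R_1=R_2$. In Examples I and III the group $\hG$ is a Coxeter group, of type $H_3$ and $A_1^5$, and $R$ is its set of reflections. By the proof above, the Coxeter relations hold in $U$. In Example II the group $\hG$ is presented by the involutions $x,x',y,y',t$ with commutation and conjugation relations, and these hold in $U$ as well. So in each case there is a section $\hG\to U$. It is onto, since its image contains one generator $[s]$ from each conjugacy class in $R$, and hence all generators. Thus $U=\hG$, and $Y$ is simply connected in all three examples.

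\section{Recognizing the four-sphere}\label{sec:sphere}

We work in the piecewise linear category. The barycentric subdivision of the cells $gP_1\times hP_2$ is an invariant smooth triangulation of $C_1\times C_2$. It induces the PL structure on $Y$ that underlies the usual smooth structure. (In both categories $Y$ is the free quotient of the exterior of $\Fix(\tau)$, together with the normal disk bundle divided fibrewise by $\pm1$.) A smooth manifold that is PL homeomorphic to $S^4$ is diffeomorphic to it \cite{Cerf}.

We use the theorem of Andrews and Curtis \cite{AC} in the following form. Consider a five-dimensional handlebody with one $0$-handle and further handles of index $1$ and $2$. Suppose its presentation can be reduced to the empty one by these moves:
\begin{itemize}
\item inverting a relator, conjugating it, or multiplying it by another relator;
\item changing the free basis;
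\item cancelling a generator against a relator equal to it.
\end{itemize}
Then the handlebody is a ball. Indeed, homotopic circles in a four-manifold are isotopic, so the moves are realized by handle slides and cancellations.

An element of a free group is \emph{primitive} if it belongs to a basis.

\begin{lemma}\label{lem:primitive}
Let $S$ be a compact connected surface with nonempty boundary. An embedded circle that is nonzero in $H_1(S;\ZZ/2)$ is primitive in $\pi_1(S)$.
\end{lemma}

\begin{proof}
Push the circle into the interior. It does not bound modulo two, so each component of its complement meets $\partial S$. Hence some properly embedded arc crosses it exactly once. Cutting along the arc gives a connected surface, and $S$ is recovered by adding a $1$-handle over which the circle passes once.
\end{proof}

\begin{proposition}\label{prop:double}
Consider a polygon pair with $e(X)=4$ and $\pi_1(Y)=1$, in which $P_2$ has labels $(r,p,r,p')$. Put $D=\langle r,p\rangle$ and $D'=\langle r,p'\rangle$, and suppose that $|D|=-e(C_1)$. Suppose also that there is a circle $\gamma\subset C_1$ such that
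\begin{itemize}
\item[(a)] some element of $D'$ preserves $\gamma$ and acts on it as a reflection;
\item[(b)] $\gamma$ embeds in $C_1/D$, and its image is nonzero in $H_1(C_1/D;\ZZ/2)$.
\end{itemize}
Then $Y$ is diffeomorphic to $S^4$.
\end{proposition}

\begin{proof}
Put
\[
S_0=C_1/\langle r\rangle,\qquad S=C_1/D,\qquad S'=C_1/D'.
\]
By (P2) the groups $D\cap G$ and $D'\cap G$ act freely on $C_1$. By Proposition~\ref{prop:pi1} the elements $r,p,p'$ have fixed circles on $C_1$. So these quotients are surfaces with nonempty boundary. Their Euler characteristics are $e(C_1)$ divided by the orders of the groups. Their fundamental groups $F_0,F,F'$ are free, and $F$ has rank two. The projections induce $\varphi\colon F_0\to F$ and $\varphi'\colon F_0\to F'$. Since $D'$ is generated by elements with fixed points, $\pi_1(C_1)\to F'$ is onto by \cite{Armstrong}. Hence $\varphi'$ is onto.

As in Section~\ref{sec:examples}, $Y$ is the double of the part $W$ over $[-1,1]\times[0,1]$. Thus $Y=\partial(W\times I)$. The manifold $W$ is a retract of $Y$, so it is simply connected. Since $e(\Sigma)=0$, we have $e(Y)=2$ and $e(W)=1$.

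Cut the rectangle along the vertical lines through $\pm\frac12$. This gives
\[
W=V\cup(H\times I)\cup V',\qquad H=(C_1\times[0,1])/\bigl((z,1)\sim(rz,1)\bigr).
\]
The left rectangle collapses to the corner $(-1,1)$ in such a way that each free face has the same stabilizer as the cell removed with it. So the collapse lifts, and $V$ collapses to $S$. Likewise $V'$ collapses to $S'$, and $H$ collapses to $S_0$. These surfaces collapse to graphs. By the regular neighbourhood theorem \cite{RS}, $V$ and $V'$ are four-dimensional $1$-handlebodies and $H$ is a three-dimensional handlebody. (This is a bisection of $W$ in the sense of \cite{IN}.)

Attaching $H\times I$ to $V\sqcup V'$ adds one $1$-handle for the $0$-handle of $H$, and one $2$-handle for each $1$-handle of $H$. So $W$ and $W\times I$ are handlebodies with the presentation
\begin{equation}\label{eq:pres}
\bigl\langle\,F*F'\ \bigm|\ \omega(x_1),\dots,\omega(x_n)\,\bigr\rangle,\qquad
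\omega(x)=\varphi(x)\varphi'(x)^{-1},
\end{equation}
where $x_1,\dots,x_n$ is a basis of $F_0$. Since $e(W)=1$, the rank of $F'$ is $n-2$. The identities
\[
\omega(xy)=\varphi(x)\omega(y)\varphi(x)^{-1}\omega(x),\qquad
\omega(x^{-1})=\varphi(x)^{-1}\omega(x)^{-1}\varphi(x)
\]
show that a Nielsen move on the basis changes \eqref{eq:pres} by allowed moves. So we may use any basis of $F_0$.

By (b), the circle $\gamma$ also embeds in $S_0$ and is nonzero there modulo two. By Lemma~\ref{lem:primitive} we can take $x_1$ to be its class, and $\varphi(x_1)$ is primitive in $F$. By (a), the map $\gamma\to S'$ factors through an interval, so $\varphi'(x_1)=1$.

The $n-1$ elements $\varphi'(x_2),\dots,\varphi'(x_n)$ now generate a free group of rank $n-2$. By Nielsen reduction we may change $x_2,\dots,x_n$ so that $\varphi'(x_2)=1$ and $\varphi'(x_3),\dots,\varphi'(x_n)$ is a basis of $F'$. Then $\omega(x_3),\dots,\omega(x_n)$ together with a basis of $F$ form a basis of $F*F'$. Cancelling them leaves
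\[
\langle\,F\mid\varphi(x_1),\varphi(x_2)\,\rangle .
\]
Cancelling the primitive relator $\varphi(x_1)$ leaves a presentation $\langle\xi\mid\xi^k\rangle$. Since $\pi_1(W)=1$, we have $k=\pm1$. Therefore $W\times I$ is a ball, and its boundary $Y$ is $S^4$.
\end{proof}

\emph{Example I.} Here $|D|=6=-e(C_1)$. Let $h$ be the altitude of $P_1$ from the right-angled vertex to the hypotenuse. Put $d=ab=(14)(23)$ and $L=\langle c,d\rangle$. The element $cd=-(15)(14)$ has order six and cube $-1$, so $L$ is dihedral of order twelve. The elements $c$ and $d$ each fix one end of $h$. So the twelve segments $kh$, $k\in L$, form a closed path $\gamma$, on which $L$ acts in the standard dihedral way. The element $p'=-d=(cd)^3d$ acts as a reflection. This gives (a).

For (b), let $\hG$ act on the twenty ordered pairs $ij$ of distinct letters from $\{1,\dots,5\}$. The group $A_5$ permutes the letters, and $-1$ takes $ij$ to $ji$. The action is transitive, and $D$ is the stabilizer of the pair $35$. So the triangles of $C_1/D$ correspond to the twenty pairs, with $gP_1$ corresponding to $g^{-1}\cdot35$. The hypotenuses correspond to the $\langle c\rangle$-orbits, and the right-angled vertices to the $\langle a,b\rangle$-orbits.

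Applying $c$ and $d$ alternately, we find that $\gamma$ passes through the triangles
\[
35,\ 12,\ 43,\ 24,\ 31,\ 52,\ 53,\ 21,\ 34,\ 42,\ 13,\ 25 .
\]
They are distinct, and so are the six hypotenuses between them. The six right-angled vertices on $\gamma$ are the orbits
\begin{gather*}
\{12,43\},\quad\{24,31\},\quad\{52,53,15,45\},\\
\{21,34\},\quad\{42,13\},\quad\{25,35,51,54\},
\end{gather*}
and these are distinct too. Hence $\gamma$ is a circle that embeds in $C_1/D$.

The image of $\gamma$ crosses the hypotenuse between the triangles $35$ and $12$ exactly once. In $C_1$ the ends of this hypotenuse have stabilizers $\langle a,c\rangle$ and $\langle b,c\rangle$. Each of these groups permutes the five letters as the symmetry group of a pentagon. So each contains an involution $-g$ where $g$ interchanges $3$ and $5$, and this involution lies in $D$. Thus both ends of the hypotenuse lie on the boundary of $C_1/D$. The image of $\gamma$ has odd intersection with a relative cycle, which proves (b).

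By Proposition~\ref{prop:double}, $Y$ is diffeomorphic to $S^4$, and by Lemma~\ref{lem:torus} the branch locus is a torus. It is knotted, even topologically, because its double branched cover has infinite fundamental group. This proves Theorem~\ref{thm1}.

\medskip
\emph{Example II.} Here $D=\langle y',t\rangle$ has order $8=-e(C_1)$, and $D'=\langle y',x\rangle$. Let $\gamma$ be the fixed circle through the side of $P_1$ labelled $y$. It consists of two edges, its stabilizer is $\langle x,y\rangle$, and $x$ acts on it as a reflection. This gives (a).

The element $y$ lies in $D$. The four elements of $D\setminus G$ have disjoint fixed sets on $C_1$, so any two $D$-translates of $\gamma$ are equal or disjoint. Also $D\cap\langle x,y\rangle=\langle y\rangle$. So $\gamma$ maps homeomorphically onto a boundary circle of $C_1/D$. The element $t\in D$ is not conjugate to $y$, so its fixed set gives a different boundary circle. This proves (b), and $Y$ is diffeomorphic to $S^4$.

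\medskip
\emph{Example III.} We include a direct argument; compare \cite{Martelli}. Let $\sigma_i\subset P_1$ and $\sigma_i'\subset P_2$ be the sides labelled $e_i$, and put
\[
M_i=(\sigma_i\times P_2)\cup(P_1\times\sigma_i').
\]
By \eqref{eq:model}, $Y$ consists of copies of $P_1\times P_2$ indexed by $\hG$, where the copies $g$ and $ge_i$ are glued along $M_i$.

For $J\subset\ZZ/5$ write $\sigma_J$, $\sigma_J'$ and $M_J$ for the corresponding intersections, with $\sigma_\emptyset=P_1$ and $\sigma_\emptyset'=P_2$. Then $M_J$ is the union of the cells $\sigma_A\times\sigma_B'$ with $J=A\sqcup B$, and it is empty for $|J|=5$. The maps $i\mapsto\pm i+k$ preserve both polygons, and $i\mapsto2i$ interchanges them. So it is enough to examine one set $J$ of each size.
\begin{itemize}
\item $M_1$ consists of two pentagonal prisms glued along a square.
\item $M_{12}$ is the pentagon $\sigma_{12}\times P_2$, with the squares $\sigma_1\times\sigma_2'$ and $\sigma_2\times\sigma_1'$ attached along disjoint edges.
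\item $M_{123}$ is the arc $(\sigma_{12}\times\sigma_3')\cup(\sigma_2\times\sigma_{13}')\cup(\sigma_{23}\times\sigma_1')$.
\item $M_{1234}$ is the point $\sigma_{23}\times\sigma_{14}'$.
\end{itemize}
Thus $M_J$ is a ball of dimension $4-|J|$. A facet of $\sigma_A\times\sigma_B'$ is obtained by adding an index $j$ to $A$ or to $B$. It lies in two top cells of $M_J$ if $j\in J$, and in one otherwise. Hence $\partial M_J$ is the union of the $M_{J\cup\{j\}}$ with $j\notin J$.

Coning over these balls in order of dimension gives a PL homeomorphism from $P_1\times P_2$ to a $4$-simplex that takes the $M_i$ to the five facets. The $32$ copies are then glued like the facets of the sphere $\sum|x_i|=1$ in $\RR^5$. So $Y$ is diffeomorphic to $S^4$.

\section{The classification}\label{sec:class}

We have shown that (3) implies (2) in Theorem~\ref{thm2}, and clearly (2) implies (1). Assume (1). By Propositions~\ref{prop:polygons} and \ref{prop:pi1}, the pair $(X,\tau)$ comes from a polygon pair with
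\[
R_1=R_2=R,\qquad U=\hG .
\]

We use the following classification \cite{BCG}. Suppose $G$ acts faithfully on two curves $C_1,C_2$ of genus at least two, the diagonal action is free, and $(C_1\times C_2)/G$ has $p_g=q=0$. Then, up to interchanging the curves, $G$ and the branching orders of $C_i\to C_i/G$ appear in the table below. Exponents denote repetition.
\[
\begin{array}{c|c|c}
G&C_1&C_2\\ \hline
(\ZZ/3)^2&3^4&3^4\\
(\ZZ/5)^2&5^3&5^3\\
A_5&2,5,5&3^4\\
A_5&5^3&2^3,3\\
A_5&3,3,5&2^5\\
S_4&3,4,4&2^6
\end{array}
\qquad
\begin{array}{c|c|c}
G&C_1&C_2\\ \hline
S_4\times\ZZ/2&2,4,6&2^6\\
(\ZZ/2)^3&2^5&2^6\\
(\ZZ/2)^4&2^5&2^5\\
D_4\times\ZZ/2&2^3,4&2^6\\
G(32)&2^3,4&2^2,4^2\\
G(16)&2^2,4^2&2^2,4^2
\end{array}
\]
Here $D_4$ has order eight, $G(32)$ is the wreath product $(\ZZ/2)^2\wr\ZZ/2$, and $G(16)$ is the nonabelian group $(\ZZ/2)^2\rtimes\ZZ/4$. In our situation the branching orders are the orders of the corners of $P_i$.

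Let $\Phi\subset G$ be the subgroup generated by the squares in $G$. All labels induce the same automorphism of the abelianization of $G$. Each corner product is inverted by a label, so this automorphism is $-1$. It follows that $\hG/\Phi$ is abelian. It is the abelianization of $\hG$, since $\hG$ is generated by involutions.

Call the conjugacy classes in $R$ \emph{colours}. Each polygon uses every colour. Abelianizing the presentation of $U=\hG$ shows that the colours form a basis of the $\ZZ/2$-vector space $\hG/\Phi$.

\medskip
\emph{The groups $(\ZZ/\ell)^2$, $\ell=3,5$.} Here $\hG=G\rtimes\{\pm1\}$. Let $E$ be the semidirect product of the Heisenberg group of order $\ell^3$ with the involution that inverts its two generators. Then $E\to\hG$ is a central extension with kernel of odd order. So each $s\in R$ has a unique lift of order two, and these lifts satisfy the relations of $U$. Since $U=\hG$, the extension splits. This is impossible, because the Heisenberg group is not abelian.

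\medskip
\emph{The group $A_5$.} The group $\hG$ is $S_5$ or $A_5\times\{\pm1\}$. The polygon $P_1$ has a corner of order five, and no product of two transpositions has order five. So $\hG=A_5\times\{\pm1\}$. There is one colour, and it consists of the elements $-g$ with $g$ a double transposition. Commuting is an equivalence relation on these elements. In the second and third rows for $A_5$, all corners of $P_2$ except at most one have order two. Then all labels of $P_2$ commute, contrary to (P1).

Consider the first row. After an automorphism, the legs of $P_1$ have the labels $a,b$ of \eqref{eq:abc}. The third label moves the letter $5$. Conjugating by the centralizer of $a$ and $b$, we may assume that it contains $(15)$. Its products with $a$ and $b$ have order five, and this forces it to be $c$.

Regard a double transposition as an edge of the Petersen graph, whose vertices are the transpositions. Two of them have a product of order three exactly when they are adjacent edges. The graph is trivalent and has girth five, so four distinct edges cannot be cyclically adjacent. Hence two opposite labels of $P_2$ agree. The labels generate $\hG$, so they are three edges with no common vertex. Therefore they are $(r,p,r,p')$ with
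\[
r=-(ij)(kl),\qquad p=-(ij)(km),\qquad p'=-(kl)(im)
\]
for some ordering $i,j,k,l,m$ of the five letters.

These labels are conjugate to \eqref{eq:rpp} under $S_5$. Conjugation by $(23)$ interchanges $a$ and $b$ and fixes $c$, so it only reverses the labels of $P_1$. Applying it to both polygons if necessary, we may assume that the labels of $P_2$ are conjugate to \eqref{eq:rpp} under $A_5$. This is Example I.

\medskip
\emph{The groups $S_4$ and $S_4\times\ZZ/2$.} The action on $G/Z(G)$ gives a surjection $\pi\colon\hG\to\Aut(S_4)=S_4$, which is injective on $\Phi=A_4$. Name the labels of the triangle $a,b,c$ so that $ab$ has order $3$ or $6$ and $bc$ has order $4$. Then $\pi(a)$ and $\pi(b)$ are transpositions, and $\pi(c)$ is a double transposition.

Every involution in $S_4$ determines a partition of the four letters into two pairs. Two commuting involutions determine the same partition unless they are distinct double transpositions. Let $s,t$ be adjacent labels of the hexagon; they commute. If $\pi(s)$ and $\pi(t)$ were distinct double transpositions, then $s$ and $t$ would both be conjugate to $c$. Their product would be an involution in $\Phi=A_4$, hence conjugate to $(bc)^2$, contrary to (P2). So all labels of the hexagon determine the same partition. Then they do not generate $\hG$.

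\medskip
\emph{The groups $(\ZZ/2)^3$ and $(\ZZ/2)^4$.} Here $\hG$ is elementary abelian with basis $R$. Each polygon gives a closed walk through all vertices of the complete graph on $R$. By (P2) the two walks have no common edge. If $|R|=4$, each walk must use exactly three of the six edges, and these form a tree. But a tree has no closed walk of length five. If $|R|=5$, the walks are complementary $5$-cycles. This is Example III.

\medskip
In the three remaining groups, $\Phi$ is elementary abelian and central in $G$. So $g^2$ depends only on $g\Phi$ for $g\in G$, and it follows that $\Phi$ is central in $\hG$. Thus the commutator $[s,t]=(st)^2$ of two labels depends only on their colours, and these commutators generate $\Phi$.

\medskip
\emph{The group $D_4\times\ZZ/2$.} Here $\Phi=\{1,z\}$ and there are four colours. So the labels $a,b,c,d$ of $P_1$ have distinct colours, and we can name them so that
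\[
[a,b]=z,\qquad [b,c]=[c,d]=[d,a]=1 .
\]
The pairs of colours that meet at corners of the hexagon must connect all four colours. Adjacent labels of the hexagon commute, so the pair $ab$ does not occur.

Suppose that a pair $st\in\{bc,cd,da\}$ occurs. By (P2) the corner product of the hexagon is $stz$, and it is not conjugate to $st$. So $st$ is central, while $s$ and $t$ are not both central. For $cd$ this is impossible: if $cd$ is central, then $[a,c]=[a,d]=1$, so $c$ and $d$ are central. If $bc$ is central, then $[a,c]=z$ and $[b,d]=1$. Then $d$ is central and $da$ is not, so none of the pairs $ab,ac,da$ can occur, which is impossible. The case $da$ is symmetric. Only the pairs $ac$ and $bd$ are left, and they do not connect the colours.

\medskip
\emph{The group $G(32)$.} Here $|\Phi|=4$ and there are four colours. So in each quadrilateral the sides have distinct colours. Name the labels of $P_1$ so that $[a,b]\ne1$ and $[b,c]=[c,d]=[d,a]=1$. By (P2), the squares of the two corner products of order four in $P_2$ differ from $[a,b]$. So these corners have colours $ac$ and $bd$, and
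\[
[a,c],\ [b,d]\notin\{1,[a,b]\}.
\]

Let $E$ be the group of order $128$ generated by involutions $a,b,c,d$ with $[b,c]=[c,d]=[d,a]=1$, in which the other three commutators are independent central involutions. The kernel of $E\to\hG$ has order two. It is generated by $[a,c][b,d]$ or by $[a,b][a,c][b,d]$. Neither element lies in $\langle[a,b],[a,c]\rangle$ or in $\langle[a,b],[b,d]\rangle$. Two conjugates of the same generator differ by an element of one of these two subgroups. So the conjugates of $a,b,c,d$ in $E$ map bijectively onto $R$, and they satisfy the relations of $U$. Hence $U$ maps onto $E$, which contradicts $|U|=|\hG|=64$.

\medskip
\emph{The group $G(16)$.} Here $|\Phi|=4$ and there are three colours. Each nontrivial element of $G/\Phi$ is the product of two colours, and $G$ has an involution outside $\Phi$. So two colours $x,y$ commute. If $t$ is the third colour, then $[x,t]$ and $[y,t]$ form a basis of $\Phi$. Thus $\hG$ is the group of Example II, for any choice of representatives $x,y,t$ of the colours. The colours are $\{x,x'\}$, $\{y,y'\}$ and $t\Phi$.

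Each polygon has a corner with colours $xt$ or $yt$, and by (P2) the two polygons cannot share either kind. So we may assume that $P_1$ has no corner $yt$ and $P_2$ has no corner $xt$. Each quadrilateral uses all three colours, so their colour sequences are $(x,t,x,y)$ and $(y,t,y,x)$.

Choose the representatives $x,t,y$ among the labels of $P_1$. The products with colours $xy$ form the two conjugacy classes $\{xy,x'y'\}$ and $\{xy',x'y\}$. By (P2), $P_1$ uses only the first class and $P_2$ only the second. So the labels of $P_1$ are $(x,t,x,y)$. Conjugating the labels of $P_2$ by $t$ if necessary, we may assume that $x$ is one of them. Its two neighbours are then $y'$. Conjugation by $\langle x,y\rangle$ fixes $x$ and $y'$ and is transitive on $t\Phi$, so we may take the last label to be $t$. This is Example II.

\medskip
This exhausts the table, so (1) implies (3). The statements about the branch loci and the fundamental groups were proved in Section~\ref{sec:examples}. The proof of Theorem~\ref{thm2} is complete.

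\end{document}
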